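\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\pto}{\xrightarrow{p}}
\newcommand{\dto}{\xrightarrow{d}}
\DeclareMathOperator{\diag}{diag}

\title{A Coupling Proof of Asymptotic Normality\\ for Misspecified Contextual Bandits}
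\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Contextual bandit algorithms choose treatments in light of earlier outcomes, so the data they collect are dependent. Guo and Xu proved that the inverse-probability-weighted Z-estimator (IPW-Z) is nonetheless asymptotically normal, without any outcome model, provided that the behavior policy converges and its sampling probabilities stay bounded below. Their proof rests on a martingale central limit theorem, a bracketing argument and a second-order Taylor expansion.

We give a short proof that needs none of the three. Each action is maximally coupled with an action drawn from the limiting policy. The mean squared difference of the two inverse probability weights then equals the absolute difference of the two inverse propensities. This identity reduces the Gaussian limit to the central limit theorem for i.i.d.\ vectors. The argument covers existence of the estimator, single-arm and joint normality, and variance estimation, under weaker moment and smoothness assumptions than the original.
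\end{abstract}

\section{Introduction}

Adaptive experiments are now routine in mobile health, online services and education, where it pays to move participants toward better treatments while a study is still running. Many are driven by a contextual bandit algorithm, which sees a context, randomizes over actions, and revises its rule once the outcome is known. The algorithm's working model for the outcome is seldom correct, and the analyst who later receives the data may have no correct model either.

Guo and Xu \citep{GX25} provide a general guarantee for this situation. They define a parameter for each arm by a population moment equation and estimate it by an approximate root of the inverse-probability-weighted sample equation. Their main result \citep[Theorems 3.2 and 3.3]{GX25} says that, when the behavior policy converges, such roots exist and are jointly asymptotically normal. The aim of this paper is \textbf{a short, self-contained derivation of that result from the i.i.d.\ central limit theorem}.

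The limiting variance suggests how to proceed: it is the variance one would get by running the limiting policy from the first round. We therefore run that policy alongside the algorithm, on the same contexts and potential outcomes, and make the two actions agree as often as possible. The second experiment is i.i.d. Its weighted score differs from the adaptive one by a sum of orthogonal terms, whose mean square can be written down exactly and is negligible when the policy converges.

\subsection{Our Contributions}

\begin{itemize}
\item \textbf{A reduction to i.i.d.\ sampling.} One identity, equation~\eqref{eq:key}, replaces the martingale central limit theorem and the verification of its variance and Lindeberg conditions. It treats all arms at once.
\item \textbf{A single law of large numbers.} Weighted averaging does not increase $L_1$ norms, so its uniform law of large numbers needs checking only for indicator functions. This one lemma gives both consistency and the linearization of the estimating equation.
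\item \textbf{Weaker assumptions.} The proof uses no fourth moment, no bound on conditional moments given the context, and no second derivative of the score.
\end{itemize}

\subsection{Related work}

Martingale central limit theorems are the usual route to Gaussian limits for bandit data. They underlie results for policy values \citep{Hadad,Zhan,Bibaut}, for weighted least squares under $\epsilon$-greedy sampling \citep{Chen}, and for M-estimators in correctly specified models \citep{ZJM}. The proof in \citep{GX25} follows this route, using Dvoretzky's theorem \citep{Dvoretzky}. A later paper of Guo and Xu \citep{GX26} allows sampling probabilities to decay, again by stabilizing conditional variances. We prove the theorem of \citep{GX25} and do not treat that extension. Leiner and coauthors \citep{LDR,LBKRK} use martingale methods to handle policies that need not converge, with different estimators.

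Comparison with an independent design is an old idea. H\'ajek \citep{Hajek} obtained limit laws for simple random sampling by coupling it with Poisson sampling and bounding the difference in mean square. The closest precedent for our argument is the proof of Proposition~1 of Zrnic and Cand\`es \citep{ZC}. In a batch setting, they couple binary labeling decisions under a tuned rule with those under its limit, and then apply the i.i.d.\ central limit theorem. For two actions, our coupling in a single round is the same as theirs. Li and Owen \citep{LO} prove asymptotic equivalence with a limiting nonadaptive experiment for a fixed number of batches, binary treatments and linear scores, under a rate condition on the propensities. Here the policy may change after every outcome, no rate is assumed, and the score may be nonlinear.

The other ingredients are also classical. Maximal coupling is covered in \citep{Lindvall}. Approximation by simple functions is the standard proof of Mourier's law of large numbers in Banach spaces \citep{Mourier}. Linearization through an integrated Jacobian appears in \citep[Chapter 18]{Ferguson}, and the Newton step that we use for existence is the one in \citep{GX25}. What we add is the round-by-round coupling with its exact error formula, and the resulting proof of the theorem.

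\paragraph*{Section layout}
Section~\ref{sec:setup} describes the model and the estimator. Section~\ref{sec:main} states the results and explains the coupling, and Section~\ref{sec:examples} specializes the assumptions to affine scores. Appendix~\ref{app:main} derives the results from two lemmas, which are proved in Appendix~\ref{app:aux}.

\section{Problem Setup}\label{sec:setup}

We work in the model of \citep{GX25}. The action set is $\cA=\{1,\dots,K\}$, and $\cH_{t-1}$ denotes the data recorded before round $t$. Round $t$ has three stages.
\begin{itemize}
\item \textbf{Context:} A vector $\xi_t=(X_t,Y_t(1),\dots,Y_t(K))$, consisting of a context and $K$ potential outcomes, is drawn from a fixed law $\cP$ independently of $\cH_{t-1}$. Only $X_t$ is shown to the agent.
\item \textbf{Action Selection:} The agent picks $A_t=a$ with probability $\pi_t(a):=\pi_t(a\mid X_t,\cH_{t-1})$.
\item \textbf{Outcome:} The value $Y_t=Y_t(A_t)$ is revealed, and $(X_t,\pi_t(A_t),A_t,Y_t)$ is recorded.
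\end{itemize}

\begin{assumption}[Unconfoundedness]\label{as:unconf}
For every $t$, the action $A_t$ is conditionally independent of $\{Y_t(a)\}_{a\in\cA}$ given $(\cH_{t-1},X_t)$.
\end{assumption}

Write $Z_t(a)=(X_t,Y_t(a))$, and let $Z(a)=(X,Y(a))$ be a generic copy. The symbol $\|\cdot\|$ is the Euclidean norm for vectors and the operator norm for matrices. We fix a ball $\Theta=\{\theta\in\RR^d:\|\theta\|\le R\}$ and put $\|h\|_\Theta=\sup_{\theta\in\Theta}\|h(\theta)\|$.

\subsection{Inference Targets}

Each arm $a$ has a known measurable score $g_a(z;\theta)\in\RR^d$, which may differ from arm to arm. The target $\theta_a^*$ is a root of
\[
G_a(\theta):=\EE\, g_a(Z(a);\theta).
\]
No model is imposed on the law of $Y(a)$ given $X$. The sample version of $G_a$ is
\[
G_{a,T}(\theta):=\frac1T\sum_{t=1}^T W_t(a)\,g_a(Z_t(a);\theta),
\qquad W_t(a):=\frac{1_{\{A_t=a\}}}{\pi_t(a)}.
\]
It is computable from the data, because $W_t(a)=0$ whenever $Y_t(a)$ is unobserved. An \emph{IPW-Z estimator} is a sequence of estimators with
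\begin{equation}\label{eq:ipwz}
\hat\theta_a^{(T)}\in\Theta\ \text{ for all }T,\qquad G_{a,T}\big(\hat\theta_a^{(T)}\big)=o_p(T^{-1/2}).
\end{equation}

\subsection{Challenge}

When $\pi_t(a)>0$, Assumption~\ref{as:unconf} gives
\begin{equation}\label{eq:meanone}
\EE[W_t(a)\mid\cH_{t-1},\xi_t]=1,
\end{equation}
so $G_{a,T}$ is unbiased for $G_a$. Two difficulties remain. The summands are dependent through the weights, so the i.i.d.\ central limit theorem does not apply to them. In addition, the conclusion must hold for every approximate root in $\Theta$, which calls for control of $G_{a,T}$ on the whole ball.

\section{Statistical Inference Guarantees}\label{sec:main}

We first recall the condition that \citep{GX25} places on the behavior policy.

\begin{definition}[Policy convergence]\label{def:conv}
Let $\bar\pi(\cdot\mid x)$ be a nonrandom policy that depends only on the context. The behavior policy converges to $\bar\pi$ at arm $a$ if $\pi_t(a)-\bar\pi(a\mid X_t)\pto0$ as $t\to\infty$.
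\end{definition}

The remaining assumptions concern one arm $a$. Throughout, $\nabla$ is the Jacobian in $\theta$.

\begin{assumption}[Well-separated solution]\label{as:sep}
$\inf_{\|\theta-\theta_a^*\|>\epsilon}\|G_a(\theta)\|>0$ for every $\epsilon>0$.
\end{assumption}

\begin{assumption}[Second moment]\label{as:mom}
$\|\theta_a^*\|<R$ and $\EE\|g_a(Z(a);\theta_a^*)\|^2<\infty$.
\end{assumption}

\begin{assumption}[Smoothness]\label{as:smooth}
The score is continuously differentiable in $\theta$, and the matrix $J_a:=\EE\nabla g_a(Z(a);\theta_a^*)$ is invertible. Moreover, $\|\nabla g_a(z;\cdot)\|_\Theta\le\phi_a(z)$ for a function with $\EE\phi_a(Z(a))<\infty$.
\end{assumption}

\begin{assumption}[Minimum sampling probability]\label{as:min}
There is a constant $\pi_{\min}>0$ such that $\pi_t(a)\ge\pi_{\min}$ almost surely for every $t$.
\end{assumption}

\begin{remark}
Assumptions~\ref{as:unconf}, \ref{as:sep} and \ref{as:min} are those of \citep{GX25}. Assumptions~\ref{as:mom} and \ref{as:smooth} are implied by the assumptions with the same numbers there. The latter also require a fourth moment, a uniformly bounded conditional second moment, a square-integrable $\phi_a$, and a second derivative with an integrable local envelope.
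\end{remark}

The following theorem is proved in Appendix~\ref{app:thm}.

\begin{theorem}\label{thm:main}
Let $\cS\subseteq\cA$ be nonempty and let Assumption~\ref{as:unconf} hold. Suppose that, for every $a\in\cS$, Assumptions~\ref{as:sep}--\ref{as:min} hold and the behavior policy converges to $\bar\pi$ at $a$. Then estimators satisfying \eqref{eq:ipwz} exist for every $a\in\cS$, and any such estimators satisfy
\[
\sqrt T\,\big(\hat\theta_a^{(T)}-\theta_a^*\big)_{a\in\cS}\dto\cN\big(0,\diag(\Sigma_a^*:a\in\cS)\big),
\]
where
\[
\Sigma_a^*:=J_a^{-1}\bar I_aJ_a^{-\top},\qquad
\bar I_a:=\EE\left[\frac{g_a(Z(a);\theta_a^*)\,g_a(Z(a);\theta_a^*)^\top}{\bar\pi(a\mid X)}\right].
\]
\end{theorem}

The choice $\cS=\{a\}$ gives Theorem~3.2 of \citep{GX25}, with nothing assumed about the other arms. The choice $\cS=\cA$ gives their Theorem~3.3, including its version for arm-specific scores.

\emph{The role of the coupling.} Let $p$ and $q$ be probability vectors on $\cA$. Their maximal coupling is the law of the pair $(A,\bar A)$ given by
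\begin{equation}\label{eq:coupling}
\PP(A=a,\bar A=b)=\min(p_a,q_a)\,1_{\{a=b\}}+\frac{(p_a-q_a)_+\,(q_b-p_b)_+}{\sum_c(p_c-q_c)_+},
\end{equation}
with $0/0=0$. Since $\sum_c(p_c-q_c)_+=\sum_c(q_c-p_c)_+$, the marginals are $p$ and $q$. The second term vanishes when $a=b$. Hence, for every arm with $p_a,q_a>0$,
\begin{equation}\label{eq:key}
\EE\left(\frac{1_{\{A=a\}}}{p_a}-\frac{1_{\{\bar A=a\}}}{q_a}\right)^2
=\frac1{p_a}+\frac1{q_a}-\frac{2\min(p_a,q_a)}{p_aq_a}
=\left|\frac1{p_a}-\frac1{q_a}\right|.
\end{equation}
We apply this in each round with $p=\pi_t(\cdot)$ and $q=\bar\pi(\cdot\mid X_t)$. Policy convergence only guarantees that the two actions differ in $o_p(T)$ rounds, which may be far more than $\sqrt T$. However, both weights have conditional mean one. The errors from different rounds are therefore orthogonal, and their total is $o_p(\sqrt T)$ however slowly the policy converges.

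\emph{Comparison to prior work.} The proof in \citep{GX25} checks the hypotheses of a martingale central limit theorem for one arm (their Appendix~C.5) and again for linear combinations of arms (their Appendix~B.2). Identity~\eqref{eq:key} replaces both checks and the theorem they feed into. Their proof also uses a bracketing argument, a separate law of large numbers for the Jacobian, and a bound on second derivatives (their Appendices~C.2--C.4). Lemma~\ref{lem:lln} below replaces all three. Apart from dominated convergence, Slutsky's lemma and polynomial approximation, we quote only the classical central limit theorem: if $V_t$ are i.i.d.\ centered random vectors with finite covariance matrix $\Gamma$, then $T^{-1/2}\sum_{t\le T}V_t\dto\cN(0,\Gamma)$ \citep[Chapter 2]{vdV}.

The same tools recover the variance estimator of \citep[Proposition 3.4]{GX25}. The proof is in Appendix~\ref{app:var}.

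\begin{proposition}\label{prop:var}
In the setting of Theorem~\ref{thm:main}, let $a\in\cS$ and suppose that $\EE\phi_a(Z(a))^2<\infty$. Put
\[
\hat J_a:=\nabla G_{a,T}\big(\hat\theta_a^{(T)}\big),\qquad
\hat I_a:=\frac1T\sum_{t=1}^TW_t(a)^2\,(g_ag_a^\top)\big(Z_t(a);\hat\theta_a^{(T)}\big).
\]
Then $\hat J_a^{-1}\hat I_a\hat J_a^{-\top}\pto\Sigma_a^*$.
\end{proposition}

\section{Examples}\label{sec:examples}

The three targets studied in \citep{GX25} have affine scores $g_a(z;\theta)=b_a(z)-M_a(z)\theta$, where $z=(x,y)$.
\begin{itemize}
\item For misspecified linear bandits, $b_a=xy$ and $M_a=xx^\top$.
\item For contexts measured with error covariance $\Sigma_e$, $b_a=xy$ and $M_a=xx^\top-\Sigma_e$.
\item For evaluation of a policy $\pi^e$, $b_a=\pi^e(a\mid x)y$ and $M_a=1$.
\end{itemize}
For such scores $\nabla g_a=-M_a$ and $G_a(\theta)=J_a(\theta-\theta_a^*)$. Assumptions~\ref{as:sep}--\ref{as:smooth} therefore hold, for any $R>\|\theta_a^*\|$, once $M_a(Z(a))$ is integrable with invertible mean and the score at $\theta_a^*$ is square integrable. In the first example this admits nondegenerate Gaussian contexts with polynomial mean rewards and independent Gaussian noise. The conditional second moment of the score is then unbounded in $x$, which Assumption~3(i) of \citep{GX25} excludes.

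\appendix

\section{Proofs of Main Theorems}\label{app:main}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:thm}

We use two lemmas, proved in Appendices~\ref{app:lln} and \ref{app:clt}.

\begin{lemma}\label{lem:lln}
Let Assumptions~\ref{as:unconf} and \ref{as:min} hold for arm $a$. Let $f(z;\theta)$ be vector or matrix valued, measurable in $z$ and continuous in $\theta\in\Theta$, with $\EE\|f(Z(a);\cdot)\|_\Theta<\infty$. Then $\theta\mapsto\EE f(Z(a);\theta)$ is continuous, and
\[
e_T(f):=\EE\,\bigg\|\frac1T\sum_{t=1}^TW_t(a)f(Z_t(a);\cdot)-\EE f(Z(a);\cdot)\bigg\|_\Theta\to0.
\]
\end{lemma}

\begin{lemma}\label{lem:clt}
In the setting of Theorem~\ref{thm:main},
\[
\big(\sqrt T\,G_{a,T}(\theta_a^*)\big)_{a\in\cS}\dto\cN\big(0,\diag(\bar I_a:a\in\cS)\big).
\]
\end{lemma}

Fix $a\in\cS$ and drop it from the notation. By Assumption~\ref{as:smooth} and the convexity of $\Theta$,
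\begin{equation}\label{eq:env}
\|g(z;\cdot)\|_\Theta\le F(z):=\|g(z;\theta^*)\|+2R\,\phi(z).
\end{equation}
Thus Lemma~\ref{lem:lln} applies to both $g$ and $\nabla g$. It gives
\begin{equation}\label{eq:unif}
\|G_T-G\|_\Theta\pto0,\qquad\|\nabla G_T-D\|_\Theta\pto0,
\end{equation}
where $D(\theta):=\EE\nabla g(Z;\theta)$ is continuous and $D(\theta^*)=J$. Consequently, any $\Theta$-valued random sequence $\theta_T\pto\theta^*$ satisfies
\begin{equation}\label{eq:lin}
G_T(\theta_T)=G_T(\theta^*)+J_T\cdot(\theta_T-\theta^*),\qquad
J_T:=\int_0^1\nabla G_T\big(\theta^*+u(\theta_T-\theta^*)\big)\,du\pto J.
\end{equation}
Also, $G_T(\theta^*)=O_p(T^{-1/2})$ by Lemma~\ref{lem:clt}.

\textbf{Existence.} Let $\theta_T=\theta^*-J^{-1}G_T(\theta^*)$ if this point lies in $\Theta$, and let $\theta_T=\theta^*$ otherwise. Then $\theta_T\pto\theta^*$, and the first case has probability tending to one because $\|\theta^*\|<R$. In that case \eqref{eq:lin} reads
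\[
G_T(\theta_T)=(J-J_T)J^{-1}G_T(\theta^*).
\]
Hence $\inf_\Theta\|G_T\|=o_p(T^{-1/2})$. Fix a dense sequence in $\Theta$, and take its first point at which $\|G_T\|<\inf_\Theta\|G_T\|+1/T$. This is a measurable function of the data and satisfies \eqref{eq:ipwz}.

\textbf{Consistency.} Let $\hat\theta=\hat\theta^{(T)}$ be any sequence satisfying \eqref{eq:ipwz}. By \eqref{eq:unif},
\[
\|G(\hat\theta)\|\le\|G_T(\hat\theta)\|+\|G_T-G\|_\Theta\pto0,
\]
so Assumption~\ref{as:sep} gives $\hat\theta\pto\theta^*$.

\textbf{Normality.} Apply \eqref{eq:lin} with $\theta_T=\hat\theta$. With probability tending to one $J_T$ is invertible, and
\[
\sqrt T(\hat\theta-\theta^*)=J_T^{-1}\sqrt T\,\big\{G_T(\hat\theta)-G_T(\theta^*)\big\}=-J^{-1}\sqrt T\,G_T(\theta^*)+o_p(1).
\]
Stacking these expansions over $a\in\cS$, the theorem follows from Lemma~\ref{lem:clt} and Slutsky's lemma. \qed

\subsection{Proof of Proposition \ref{prop:var}}\label{app:var}

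We keep the notation above. Consistency and \eqref{eq:unif} give $\hat J\pto J$. The envelope $F$ in \eqref{eq:env} is now square integrable, and $\bar\pi(a\mid X)\ge\pi_{\min}$ almost surely by Step~1 of Appendix~\ref{app:clt}. So Lemma~\ref{lem:lln} applies to $f(z;\theta)=(gg^\top)(z;\theta)/\bar\pi(a\mid x)$. Together with consistency, it yields
\[
\tilde I:=\frac1T\sum_{t=1}^TW_t\,f(Z_t;\hat\theta)\pto\bar I.
\]
Since $W_t^2=W_t/\pi_t(a)$, equation \eqref{eq:meanone} gives
\[
\EE\|\hat I-\tilde I\|\le\frac1T\sum_{t=1}^T\EE\left[\left|\frac1{\pi_t(a)}-\frac1{\bar\pi(a\mid X_t)}\right|F(Z_t)^2\right].
\]
This tends to zero by \eqref{eq:delta} below. Hence $\hat I\pto\bar I$, and the claim follows. \qed

\section{Proofs of Auxiliary Lemmas}\label{app:aux}

\subsection{Proof of Lemma \ref{lem:lln}}\label{app:lln}

We again drop $a$. Continuity of the mean follows from dominated convergence. The functional $e_T$ is subadditive in $f$. Since the weights are nonnegative, \eqref{eq:meanone} gives
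\begin{equation}\label{eq:contract}
e_T(f)\le2\,\EE\|f(Z;\cdot)\|_\Theta\quad\text{for every }T.
\end{equation}

Suppose first that $f(z;\theta)=1_B(z)h(\theta)$. The variable $W_t1_B(Z_t)-\PP(Z\in B)$ is $\cH_t$-measurable, has mean zero given $\cH_{t-1}$, and has variance at most $\EE W_t^2\le1/\pi_{\min}$. These variables are therefore uncorrelated, and $e_T(f)\le\|h\|_\Theta(T\pi_{\min})^{-1/2}\to0$.

For general $f$, let $h_1=0,h_2,\dots$ be dense in the continuous functions on $\Theta$; polynomials with rational coefficients will do. Let $f_n(z;\cdot)$ be the element of $\{h_1,\dots,h_n\}$ nearest to $f(z;\cdot)$ in $\|\cdot\|_\Theta$, with ties broken by index. The distances involved are measurable in $z$, being suprema over a countable dense subset of $\Theta$. Thus $f_n$ is a finite sum of functions of the kind just treated, and \eqref{eq:contract} applied to $f-f_n$ gives
\[
\limsup_{T\to\infty}e_T(f)\le2\,\EE\|f(Z;\cdot)-f_n(Z;\cdot)\|_\Theta.
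\]
The integrand tends to zero as $n\to\infty$, and it is at most $\|f(Z;\cdot)\|_\Theta$ because $h_1=0$. Dominated convergence finishes the proof. \qed

\subsection{Proof of Lemma \ref{lem:clt}}\label{app:clt}

For $a\in\cS$, write
\[
g_t(a):=g_a(Z_t(a);\theta_a^*),\qquad
\Delta_t(a):=\left|\frac1{\pi_t(a)}-\frac1{\bar\pi(a\mid X_t)}\right|.
\]

\textbf{Step 1: The inverse propensities converge.} For $\epsilon>0$, the probability that $\bar\pi(a\mid X_t)<\pi_{\min}-\epsilon$ does not depend on $t$, and it tends to zero by Definition~\ref{def:conv} and Assumption~\ref{as:min}. So $\bar\pi(a\mid X)\ge\pi_{\min}$ almost surely. It follows that $\Delta_t(a)\le1/\pi_{\min}$ and $\Delta_t(a)\pto0$, whence $\EE\Delta_t(a)\to0$. For $h\ge0$ with $\EE h(\xi_1)<\infty$ and any $L>0$,
\[
\EE[\Delta_t(a)h(\xi_t)]\le L\,\EE\Delta_t(a)+\pi_{\min}^{-1}\,\EE\big[h(\xi_1)1_{\{h(\xi_1)>L\}}\big].
\]
Letting $t\to\infty$ and then $L\to\infty$ shows that
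\begin{equation}\label{eq:delta}
\EE[\Delta_t(a)h(\xi_t)]\to0.
\end{equation}

\textbf{Step 2: The coupling.} Given $\cH_{t-1}$, the pair $(\xi_t,A_t)$ has law $\cP(d\xi)\,\pi_t(\cdot\mid x,\cH_{t-1})$ by Assumption~\ref{as:unconf}. By induction, these conditional laws determine the law of the recorded data. The lemma concerns only that law, so we may generate the experiment as follows.

Let $\cF_{t-1}$ contain all variables drawn before round $t$. Draw $\xi_t\sim\cP$ independently of $\cF_{t-1}$. Then draw $(A_t,\bar A_t)$ from \eqref{eq:coupling} with $p=\pi_t(\cdot)$ and $q=\bar\pi(\cdot\mid X_t)$. Only $A_t$ is used to form the history. Put
\[
\bar W_t(a):=\frac{1_{\{\bar A_t=a\}}}{\bar\pi(a\mid X_t)}.
\]
Given $(\cF_{t-1},\xi_t)$, the difference $W_t(a)-\bar W_t(a)$ has mean $1-1=0$, and its second moment is $\Delta_t(a)$ by \eqref{eq:key}. The $\cF_t$-measurable vectors $\{W_t(a)-\bar W_t(a)\}g_t(a)$ are therefore orthogonal in $L_2$, and \eqref{eq:delta} gives
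\begin{equation}\label{eq:error}
\EE\,\bigg\|\sqrt T\,G_{a,T}(\theta_a^*)-\frac1{\sqrt T}\sum_{t=1}^T\bar W_t(a)g_t(a)\bigg\|^2
=\frac1T\sum_{t=1}^T\EE\big[\Delta_t(a)\|g_t(a)\|^2\big]\to0.
\end{equation}

\textbf{Step 3: The i.i.d.\ limit.} The conditional law of $(\xi_t,\bar A_t)$ given $\cF_{t-1}$ is always $\cP(d\xi)\,\bar\pi(\cdot\mid x)$. Hence the vectors $V_t:=(\bar W_t(a)g_t(a))_{a\in\cS}$ are i.i.d., with mean $(G_a(\theta_a^*))_{a\in\cS}=0$. We have $\bar W_t(a)\bar W_t(b)=0$ for $a\ne b$, and $\EE[\bar W_t(a)^2\mid\xi_t]=1/\bar\pi(a\mid X_t)$. So $V_t$ has the finite covariance matrix $\diag(\bar I_a:a\in\cS)$. The classical central limit theorem and \eqref{eq:error} complete the proof. \qed

\end{document}
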